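\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introA}{Theorem \ref{thm:context}}
\newtheorem*{introB}{Theorem \ref{thm:main}}
\newtheorem*{introC}{Theorem \ref{thm:center}}
\newtheorem*{introD}{Corollary \ref{cor:spherical}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Z}{\mathcal Z}
\newcommand{\K}{\mathbf K}
\newcommand{\D}{\mathbb D}
\newcommand{\Se}{\mathbb S}
\newcommand{\Nak}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
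\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Modp}{\mathbf{Mod}^{\mathrm{piv}}}
\newcommand{\act}{\triangleright}
\newcommand{\la}{^{\mathrm{la}}}
\newcommand{\lla}{^{\mathrm{lla}}}
\newcommand{\ra}{^{\mathrm{ra}}}
\newcommand{\rra}{^{\mathrm{rra}}}
\newcommand{\dd}{^{\vee\vee}}
\newcommand{\dual}{\overline{\mathcal A^*_{\mathcal M}}}

\title{\bf Pivotal Morita theory by extension from one object}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\sc Abstract}\\[3pt]
A pivotal structure on a bicategory of exact module categories is determined by
its values on the 1-morphisms that start at one indecomposable object. These
values amount to a pivotal tensor category and a family of pivotal modules over
it, and the remaining values are found by solving a single equation. This gives
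short proofs of the main results of Fuchs, Galindo, Jaklitsch and Schweigert:
the Morita context of a pivotal module is pivotal, pivotal Morita equivalence is
detected by the bicategory of pivotal modules, and it preserves the pivotal
Drinfeld center and sphericality. The Radford isomorphism for module categories
is obtained in the same setting.

\tableofcontents

\section{Introduction}

A symmetric Frobenius form on a finite-dimensional algebra extends in exactly
one way to a cyclic trace on the category of finitely generated projective
modules. In this statement the algebra can be exchanged for the endomorphism
algebra of any projective generator. The Morita theory of symmetric Frobenius
algebras follows at once: extend the form from one generator and restrict it to
another.

One categorical dimension higher, the corresponding objects are pivotal finite
tensor categories, which enter the construction of oriented topological field
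theories. Their Morita theory was developed by Fuchs, Galindo, Jaklitsch and
Schweigert \cite{FGJS} through a calculus of relative Serre functors, on which
later work such as \cite{FGJS2,CJ} also builds. The purpose of this paper is to
show that the argument by extension and restriction is all that is needed here,
too. The theorems are those of \cite{FGJS}, in their full generality; our
contribution is the proof.

\medskip

The argument is organized as follows. Section \ref{sec:background} fixes the
definitions. In Section \ref{sec:duals} we place the Morita context of an exact
module inside the 2-category of all exact modules, and we choose duals in such a
way that the double dual is a strict automorphism $T$. The relative Serre
functors are then restrictions of $T$, and their coherence data are identities.
A pivotal structure is a natural family of isomorphisms $P_f\colon f\to Tf$ with
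\begin{equation}\label{eq:intro}
  P_{mf}=P_m\,P_f
\end{equation}
for composable 1-morphisms $m$ and $f$. In Section \ref{sec:piv} we read
\eqref{eq:intro} as an equation for the unknown $P_f$, with $m$ running over the
1-morphisms that start at a fixed indecomposable object. It has a unique
solution, and uniqueness forces the solution to be multiplicative (Lemma
\ref{lem:ext}). Extending from the regular module gives

\begin{introA}
A pivotal module over a pivotal finite tensor category has a pivotal Morita
context.
\end{introA}

\noindent
Comparing the extensions from two different objects gives the main theorem:

\begin{introB}
For pivotal finite tensor categories $\A$ and $\B$, pivotal Morita equivalence
of $\A$ and $\B$ is the same as equivalence of the pivotal bicategories
$\Modp(\A)$ and $\Modp(\B)$ of pivotal modules.
\end{introB}

\noindent
The same lemma extends half-braidings, and this yields

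\begin{introC}
A pivotal Morita equivalence induces a pivotal braided equivalence of Drinfeld
centers.
\end{introC}

\begin{introD}
Being unimodular and spherical is invariant under pivotal Morita equivalence.
\end{introD}

\noindent
These are Theorems 5.9, 5.12 and 5.16 and Corollary 5.19 of \cite{FGJS}. For the
last one we need the Radford pseudo-equivalence and its consequence for module
categories \cite[Thm.\,4.17, Cor.\,4.16]{FGJS}. We prove both in Section
\ref{sec:radford}, which is not used for the other three statements.

The proofs in \cite{FGJS} use the coherence theorem for relative Serre functors
\cite[Thm.\,3.10]{Sh}, compute the Nakayama and relative Serre functors of
categories of module functors, pass through pivotal bimodules, and check eight
compatibility conditions for the Morita context. Further diagrams are needed for
each of the other results. None of these steps occurs below. Uniqueness of the
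extension also shows that every pivotal $\B$-module comes from a \emph{pivotal}
$\A$-module, a point that is not spelled out in \cite{FGJS}. Beyond basic facts,
our only input for the three theorems above is the non-pivotal Morita theorem of
Etingof and Ostrik. It is used in \cite{FGJS} as well, and Theorem
\ref{thm:context} does not require it.

Several ingredients have a history of their own. Two-object bicategories, and
their spherical structures in the semisimple case, go back to M\"uger \cite{Mu}.
The pivotal structure on $\Modp(\A)$ was constructed by Schaumann
\cite[Thm.\,5.8]{Sc} in terms of inner-product modules, and Shimizu
\cite[Thm.\,3.13]{Sh} described it on dual tensor categories by a formula which
the solution of \eqref{eq:intro} reproduces. That relative Serre functors are
double duals is observed in \cite[Prop.\,4.11]{FGJS}; we prove a version that
includes the coherence data. The non-pivotal equivalence of centers is due to
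Schauenburg \cite{Sb}, and its description through a multi-tensor category
follows Kong and Zheng \cite[Sect.\,2.5]{KZ}. The derivation of Radford's
formula from the Nakayama functor is an idea of \cite{FSS}. Viewing sphericality
as triviality of the distinguished invertible object in the center is an idea of
M\"uller and Woike \cite{MW}; compare also \cite{Sh2}.

\section{Background}\label{sec:background}

We work over an algebraically closed field of arbitrary characteristic. All
functors are linear, and all tensor categories and module categories are finite.

\subsection{Tensor categories and exact modules}

Our terminology is that of \cite{EGNO}, except that we follow \cite{FGJS} in
calling $a^\vee$, with evaluation $\ev_a\colon a^\vee\otimes a\to\one$, the
\emph{right} dual of $a$. A bar over a monoidal category indicates the reversed
tensor product. A left module $\M$ over a tensor category $\A$ is \emph{exact}
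if $a\act m$ is projective whenever $a$ is. Indecomposable modules are
understood to be non-zero.

We use the following basic facts \cite[Sects.\,7.6, 7.11, 7.12]{EGNO}. For exact
modules $\M$ and $\N$, the category $\Fun_\A(\M,\N)$ of module functors is
finite abelian. Each of its objects $H$ has a left adjoint $H\la$ and a right
adjoint $H\ra$ in the 2-category of exact modules. The dual category
$\A^*_\M=\Fun_\A(\M,\M)$ is a multi-tensor category, whose unit is simple if and
only if $\M$ is indecomposable.

\begin{thm}[{\cite{EO}, \cite[Thm.\,7.12.16]{EGNO}}]\label{thm:EO}
If $\M$ is an indecomposable exact $\A$-module, then $\Fun_\A(\M,-)$ is a
biequivalence from the 2-category of exact $\A$-modules to the 2-category of
exact $\dual$-modules.
\end{thm}

For $\M=\A$ this is elementary: evaluation at $\one$ is an equivalence
$\Fun_\A(\A,\N)\simeq\N$, natural in $\N$, with quasi-inverse $n\mapsto-\act n$.

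\subsection{Relative Serre functors}

Let $\iHom(m,-)$ be the right adjoint of $-\act m$. For an object $a\in\A$ and a
module functor $H$ between exact modules there are isomorphisms
\begin{equation}\label{eq:ihom}
\begin{gathered}
  \iHom(m,a\act n)\cong a\otimes\iHom(m,n),\qquad
  \iHom(a\act m,n)\cong\iHom(m,n)\otimes a^\vee,\\
  \iHom(H(m),n)\cong\iHom(m,H\ra(n)).
\end{gathered}
\end{equation}
Each is the unique isomorphism that matches the evaluation morphisms of its two
sides. On the right hand sides, these are built from the counit
$\iHom(m,n)\act m\to n$, from $\ev_a$ and from the counit of $H\dashv H\ra$.

A \emph{relative Serre functor} of an exact module \cite[Def.\,4.22]{FSS} is an
endofunctor $\Se$ with natural isomorphisms
$\phi_{m,n}\colon\iHom(m,n)^\vee\to\iHom(n,\Se(m))$, compatible via
\eqref{eq:ihom} with the action of $\A$ on $n$. Such a pair is unique up to
unique isomorphism \cite[Lemma\,3.5]{Sh}. By the Yoneda lemma, the chains
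\begin{align}
  \iHom(n,\Se(a\act m))&\cong\iHom(a\act m,n)^\vee
     \cong a\dd\otimes\iHom(m,n)^\vee\notag\\
     &\cong a\dd\otimes\iHom(n,\Se(m))\cong\iHom(n,a\dd\act\Se(m)),
     \label{eq:chain1}\\[3pt]
  \iHom(n,\Se H(m))&\cong\iHom(H(m),n)^\vee\cong\iHom(m,H\ra(n))^\vee\notag\\
     &\cong\iHom(H\ra(n),\Se(m))\cong\iHom(n,H\rra\,\Se(m))
     \label{eq:chain2}
\end{align}
define isomorphisms
\[
  s_{a,m}\colon\Se(a\act m)\to a\dd\act\Se(m)\qquad\text{and}\qquad
  \Lambda_{H,m}\colon\Se H(m)\to H\rra\,\Se(m).
\]
We will use only the definition of $s$ and $\Lambda$, and none of their known
properties.

\subsection{Pivotal structures}

A \emph{pivotal structure} on a bicategory with duals is a family of
isomorphisms $P_f\colon f\to f\dd$ that is natural in the 1-morphism $f$ and
compatible with horizontal composition. In other words, it is a pseudo-natural
equivalence $\id\Rightarrow(-)\dd$ whose components at objects are identities.
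A pseudo-functor $\Phi$ is \emph{pivotal} if the canonical isomorphisms
$\Phi(f\dd)\cong\Phi(f)\dd$ take $\Phi(P_f)$ to $P_{\Phi(f)}$. An equivalence of
pivotal bicategories is a pivotal biequivalence. Monoidal categories are
included as the case of one object.

\begin{defi}[{\cite{Sc,Sh}}]\label{def:pivmod}
Let $(\A,p)$ be a pivotal tensor category. A \emph{pivotal module} is an exact
module with a natural isomorphism $\tilde p\colon\id\to\Se$ such that
$s_{a,m}\circ\tilde p_{a\act m}=p_a\act\tilde p_m$. The 2-category $\Modp(\A)$
consists of pivotal modules, all module functors and all module natural
transformations. For a 1-morphism $H$ in it one sets
\begin{equation}\label{eq:PH}
  (P_H)_m:=H\rra(\tilde p_m)^{-1}\circ\Lambda_{H,m}\circ\tilde p_{H(m)}\colon
  \ H(m)\longrightarrow H\rra(m).
\end{equation}
\end{defi}

We will see in Section \ref{sec:context} that \eqref{eq:PH} is a pivotal
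structure on $\Modp(\A)$, with functors composed in diagrammatic order, and
hence on $\dual$ for each pivotal module $\M$. For the usual order of
composition, which is used for $\Modp(\A)$ in \cite{FGJS}, the same structure is
written as $(P_{H\lla})^{-1}\colon H\to H\lla$.

\begin{defi}[{\cite[Def.\,5.10]{FGJS}}]
A pivotal tensor category $\B$ is \emph{pivotal Morita equivalent} to $\A$ if
there is a pivotal tensor equivalence $\B\simeq\dual$ for some pivotal
$\A$-module $\M$.
\end{defi}

\subsection{Nakayama functors and sphericality}

The left exact Nakayama functor of a finite abelian category is the end
$\Nak(c)=\int_u\Hom(u,c)\otimes u$. For a functor $F$ between such categories
that has left adjoints of all orders, there is the isomorphism
\cite[Thm.\,3.18]{FSS}
\begin{equation}\label{eq:nak}
  \Nak F(c)\cong\int_u\Hom(F\la u,c)\otimes u
  \cong\int_v\Hom(v,c)\otimes F\lla v\cong F\lla\,\Nak(c).
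\end{equation}
The three steps use $F\la\dashv F$, then $F\lla\dashv F\la$, and then that
$F\lla$ preserves ends. Hence \eqref{eq:nak} is natural in $F$ and compatible
with composition of functors.

In a tensor category, $\D=\Nak(\one)$ is the \emph{distinguished invertible
object}. Applying \eqref{eq:nak} to right and to left multiplication by $a\dd$
gives the \emph{Radford isomorphism}
\begin{equation}\label{eq:rad}
  R_a\colon\ \D\otimes a\cong\Nak(a\dd)\cong a^{\vee\vee\vee\vee}\otimes\D .
\end{equation}
See \cite[Sect.\,4]{FSS} for this description, and \cite[Sect.\,4]{Sh2} for its
agreement with the original one of \cite{ENO}. In a multi-tensor category
$\Nak(\one)$ is the direct sum of the distinguished invertible objects of the
diagonal components, so it is again invertible.

A pivotal tensor category is (unimodular and) \emph{spherical}
\cite[Def.\,3.5.2]{DSPS} if there is an isomorphism $u\colon\one\to\D$ such that
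for all objects $a$
\begin{equation}\label{eq:sph}
  R_a\circ(u\otimes\id_a)=(p_{a\dd}\circ p_a)\otimes u .
\end{equation}

\section{Dualities for exact module categories}\label{sec:duals}

\subsection{The Morita context as a full subbicategory}

Fix a tensor category $\A$. We make duals strict by the standard device of
including their choice in the data.

\begin{defi}
The objects $x,y,\dots$ of the 2-category $\K$ are the exact $\A$-modules. A
1-morphism is a module functor $f$ together with a chosen chain of adjunctions
$\cdots\dashv f\la\dashv f\dashv f\ra\dashv\cdots$. Chains are composed by
composing adjunctions. The 2-morphisms are the module natural transformations,
regardless of the chains.
\end{defi}

Composition of adjunctions is strictly associative and unital, so $\K$ is a
strict 2-category. Forgetting the chains is a biequivalence onto the 2-category
of exact modules. We denote vertical composition by $\circ$, and
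\emph{horizontal composition by juxtaposition in diagrammatic order}: for
$f\colon x\to y$ and $g\colon y\to z$ we have $fg\colon x\to z$. A 1-morphism
also stands for its identity 2-morphism.

Let $f^\vee$ be $f\ra$ with the shifted chain, and let
$\ev_f\colon f^\vee f\to\one$ be the counit. On 2-morphisms $(-)^\vee$ is given
by taking mates. By construction,
\begin{equation}\label{eq:strict}
  \one^\vee=\one,\qquad (fg)^\vee=g^\vee f^\vee,\qquad
  \ev_{fg}=\ev_g\circ(g^\vee\,\ev_f\,g).
\end{equation}
Thus $T:=(-)\dd$ is a strict automorphism of $\K$ that fixes all objects.

For an object $x$, put $\A_x:=\K(x,x)\simeq\overline{\A^*_x}$. Each $\K(x,y)$ is
a left $\A_x$-module, and each $f\colon y\to z$ gives a module functor
$-f\colon\K(x,y)\to\K(x,z)$. If $x$ is indecomposable, then by Theorem
\ref{thm:EO} the 2-functor $\K(x,-)$ is a biequivalence onto exact
$\A_x$-modules. At the level of 2-morphisms this says:
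\begin{itemize}
\item[(E)] Let $f,g\colon y\to z$. A family $\varphi_m\colon mf\to mg$ that is
natural in $m\in\K(x,y)$ and obeys $\varphi_{am}=a\varphi_m$ for $a\in\A_x$ has
the form $\varphi_m=m\varphi$ for exactly one $\varphi\colon f\to g$. If all
$\varphi_m$ are invertible, then so is $\varphi$.
\end{itemize}

The \emph{Morita context} of an exact module $\M$ \cite[Sect.\,3.2]{FGJS} is the
two-object bicategory with Hom-categories $\A$, $\M$, $\Fun_\A(\M,\A)$ and
$\dual$ and with the products
\[
\begin{array}{llll}
  ab=a\otimes b,\quad & am=a\act m,\quad & mH=H(m),\quad & mF=F(m),\\[2pt]
  Ha=H(-)\otimes a,\quad & Hm=H(-)\act m,\quad & FH=H\circ F,\quad
  & FF'=F'\circ F,
\end{array}
\]
for $a,b\in\A$, $m\in\M$, $H\in\Fun_\A(\M,\A)$ and $F,F'\in\dual$. If the middle
factor of a triple product lies in $\A$ or $\M$, the associator is the module
constraint of multiplication by the third factor. Otherwise it is the identity.
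The Morita context is called \emph{pivotal} if this bicategory is pivotal.

\begin{lem}\label{lem:context}
The Morita context of $\M$ is biequivalent to the full sub-2-category of $\K$ on
the objects $\A$ and $\M$.
\end{lem}

\begin{proof}
Send an object $n$ of $\A$ or $\M$ to the module functor $-\act n$, and choose
chains of adjoints. This gives equivalences of the four Hom-categories. The
products become composites in $\K$, up to the module constraint
$h(-\act n)\cong-\act h(n)$ in case the first factor is such an $n$. For a
triple $fgh$, compatibility with the associators is the pentagon axiom for $h$
if both $f$ and $g$ start at $\A$. It is the definition of the module constraint
of $gh$ if only $f$ does, and a tautology otherwise.
\end{proof}

\subsection{Relative Serre functors as double duals}

\begin{prop}\label{prop:serre}
Let $x$ be indecomposable. Then $T$ is a relative Serre functor of each
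$\A_x$-module $\K(x,y)$. For this choice, and for $H=-f$, the isomorphisms
$s_{a,m}$ and $\Lambda_{H,m}$ are the identities
\[
  T(am)=Ta\,Tm\qquad\text{and}\qquad T(mf)=Tm\,Tf .
\]
\end{prop}

\begin{proof}
Right multiplication by a 1-morphism $g$ has the right adjoint $-g^\vee$, with
counit $-\ev_g$. Therefore $\iHom(m,n)=nm^\vee$, $H\ra=-f^\vee$ and $H\rra=-Tf$.
By \eqref{eq:strict} the identities
\[
  (an)m^\vee=a(nm^\vee),\qquad n(am)^\vee=(nm^\vee)a^\vee,\qquad
  n(mf)^\vee=(nf^\vee)m^\vee
\]
match the evaluation morphisms, so they are the isomorphisms \eqref{eq:ihom}.
Moreover,
\[
  \iHom(m,n)^\vee=(nm^\vee)^\vee=Tm\;n^\vee=\iHom(n,Tm),
\]
naturally in $m$ and $n$ and compatibly with the action on $n$. We can thus take
$\Se=T$ and $\phi=\id$. Every step in \eqref{eq:chain1} and \eqref{eq:chain2} is
then an identity.
\end{proof}

\subsection{The Radford isomorphisms}\label{sec:radford}

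For an object $x$ of $\K$, let $\D_x=\Nak(\one_x)$ be the distinguished
invertible object of $\A_x$.

\begin{thm}\label{thm:radford}
There are isomorphisms $R_f\colon\D_x\,f\to T^2f\;\D_y$, natural in
$f\colon x\to y$, that restrict to \eqref{eq:rad} on each $\A_x$ and obey
\begin{equation}\label{eq:Rmult}
  R_{fg}=(T^2f\;R_g)\circ(R_f\,g).
\end{equation}
They thus form a pseudo-natural equivalence $\id\Rightarrow T^2$ on $\K$, and in
particular on each Morita context.
\end{thm}

\begin{proof}
For $f\colon x\to y$ and $g\colon y\to z$, the functor $c\mapsto fcg$ from
$\K(y,y)$ to $\K(x,z)$ has left adjoints of all orders, the second one being
$c\mapsto Tf\;c\;T^{-1}g$. At $c=\one_y$, \eqref{eq:nak} is thus a natural
isomorphism
\[
  \nu_{f,g}\colon\ \Nak(fg)\longrightarrow Tf\;\D_y\;T^{-1}g .
\]
Put $r_f:=\nu_{f,\one}\circ\nu_{\one,f}^{-1}\colon\D_x\,T^{-1}f\to Tf\;\D_y$.
Let $\lambda\colon\Nak(fg)\to Tf\;\Nak(g)$ be \eqref{eq:nak} for left
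multiplication by $f$. Compatibility of \eqref{eq:nak} with composition gives
$\nu_{fg,\one}=(Tf\;\nu_{g,\one})\circ\lambda$ and
$\nu_{f,g}=(Tf\;\nu_{\one,g})\circ\lambda$. This proves the first of the
equalities
\[
  \nu_{fg,\one}\circ\nu_{f,g}^{-1}=Tf\;r_g,\qquad
  \nu_{f,g}\circ\nu_{\one,fg}^{-1}=r_f\;T^{-1}g ;
\]
the second follows in the same way from right multiplication by $g$. Their
composite is $r_{fg}$. Hence $R_f:=r_{Tf}$ obeys \eqref{eq:Rmult}, which also
implies $R_\one=\id$. For $x=y$ the definition of $R_f$ is \eqref{eq:rad}.
\end{proof}

\begin{cor}
For every exact $\A$-module $\M$ there is an isomorphism
\[
  \D_\A\act-\triangleleft\,\D_{\A^*_\M}^{-1}\;\cong\;\Se\circ\Se
\]
of twisted $(\A,\dual)$-bimodule functors, where $m\triangleleft F=F(m)$.
\end{cor}

\begin{proof}
On $\K(\A,\M)\simeq\M$, multiply $R_m$ from the right by the inverse of $\D_\M$.
By Proposition \ref{prop:serre} the target $T^2$ is $\Se\circ\Se$, with identity
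constraints. The twisted constraints of the source are given by the Radford
isomorphisms $R_a$ of $\A$ and $R_F$ of $\dual$. Compatibility with them is
\eqref{eq:Rmult} for the products $am$ and $mF$.
\end{proof}

\section{Pivotality and Morita theory}\label{sec:piv}

\subsection{Extension from one object}

Let $(y_i)_{i\in I}$ be a family of objects of $\K$, with repetitions allowed,
and write $\K_{ij}=\K(y_i,y_j)$. We regard the family as a 2-category with
objects $i\in I$ and Hom-categories $\K_{ij}$. Assume that one member $x=y_0$ is
indecomposable. The next lemma covers pivotal structures ($U=T$ and $z_i=\one$)
as well as half-braidings ($U=\id$).

\begin{lem}\label{lem:ext}
Let $U$ be $T$ or $\id$, and let $z_i\in\K_{ii}$ for $i\in I$. Suppose that
natural isomorphisms $\sigma_f\colon z_if\to Uf\;z_j$, $f\in\K_{ij}$, are given
for $i=0$ and all $j$, and that
\begin{equation}\label{eq:mult}
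  \sigma_{fg}=(Uf\;\sigma_g)\circ(\sigma_f\,g)
\end{equation}
holds for $f\in\K_{00}$ and $g\in\K_{0j}$. Then they extend uniquely to natural
isomorphisms, for all $i$ and $j$, such that \eqref{eq:mult} holds for all
composable $f$ and $g$.
\end{lem}

\begin{proof}
Let $f\in\K_{ij}$. For $m\in\K_{0i}$, condition \eqref{eq:mult} for the pair
$(m,f)$ reads
\begin{equation}\label{eq:solve}
  Um\;\sigma_f=\sigma_{mf}\circ(\sigma_m\,f)^{-1}.
\end{equation}
The right hand side, call it $\varphi_m$, involves only the given data. It is
invertible and natural in $m$. For $a\in\K_{00}$ we have
\[
  \sigma_{amf}=(Ua\;\sigma_{mf})\circ(\sigma_a\,mf)\qquad\text{and}\qquad
  \sigma_{am}\,f=(Ua\;\sigma_m\,f)\circ(\sigma_a\,mf),
\]
so that $\varphi_{am}=Ua\;\varphi_m$. By (E), applied to the family
$\varphi_{U^{-1}m}$, equation \eqref{eq:solve} has exactly one solution
$\sigma_f$, and this solution is invertible. For $i=0$ it is the given one. It
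is natural in $f$, by the uniqueness in (E), because the right hand side of
\eqref{eq:solve} is. Finally, using \eqref{eq:solve} for $(mf,g)$ and then for
$(m,f)$, we get
\[
  \sigma_{mfg}=(Um\;Uf\;\sigma_g)\circ(\sigma_{mf}\,g)
  =\big(Um\;[(Uf\;\sigma_g)\circ(\sigma_f\,g)]\big)\circ(\sigma_m\,fg).
\]
Thus the square bracket solves the equation that characterizes $\sigma_{fg}$.
\end{proof}

By \emph{pivotal data at $x$} we mean a pivotal structure on the tensor category
$\A_x=\K_{00}$, together with a pivotal structure on the $\A_x$-module $\K_{0j}$
for each $j\ne0$.

\begin{prop}\label{prop:ext}
Restriction is a bijection from pivotal structures $P$ on the family $(y_i)$ to
pivotal data at $x$. For the module functor $H=-f$ with $f\in\K_{ij}$, the
isomorphism \eqref{eq:PH} is $(P_H)_m=mP_f$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:serre}, pivotal data at $x$ are natural isomorphisms
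$P_m\colon m\to Tm$ for $m\in\K_{0j}$, $j\in I$, such that $P_{am}=P_aP_m$ for
$a\in\K_{00}$. For $U=T$ and $z_i=\one$, condition \eqref{eq:mult} says that
$P_{fg}=P_fP_g$. So the bijection is Lemma \ref{lem:ext}. Since $\Lambda_H$ is
the identity, \eqref{eq:PH} equals $(P_m\,Tf)^{-1}\circ P_{mf}=mP_f$.
\end{proof}

\subsection{Pivotal Morita contexts}\label{sec:context}

From now on $(\A,p)$ is pivotal.

\begin{thm}\label{thm:context}
The Morita context of a pivotal $\A$-module $(\M,\tilde p)$ is pivotal. More
precisely, it has exactly one pivotal structure that restricts to $p$ on $\A$
and to $\tilde p$ on $\M$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:context}, this is Proposition \ref{prop:ext} for the family
$(\A,\M)$ and $x=\A$.
\end{proof}

Here $\M$ need not be indecomposable, and only the elementary case of Theorem
\ref{thm:EO} has been used. We can equally well take $x=\A$ and the family of
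all pivotal modules, in which $x$ is the regular module with $\tilde p=p$.
Proposition \ref{prop:ext} then shows that \eqref{eq:PH} is a pivotal structure
on $\Modp(\A)$, namely the unique one that restricts to $p$ on $\K(\A,\A)$ and
to $\tilde p$ on each $\K(\A,\M)$. We denote it by $P$.

\subsection{Morita invariance of the bicategory of pivotal modules}

\begin{thm}\label{thm:main}
Pivotal tensor categories $\A$ and $\B$ are pivotal Morita equivalent if and
only if there is an equivalence $\Modp(\A)\simeq\Modp(\B)$ of pivotal
bicategories.
\end{thm}

\begin{proof}
Let $\A$ and $\B$ be pivotal Morita equivalent. We may assume that
$\B=\K(\M,\M)$, with the pivotal structure $P$, for a pivotal module $\M$. As
the unit of $\B$ is simple, $\M$ is indecomposable. Apply Proposition
\ref{prop:ext} to $P$, now with $x=\M$. It shows that $P$ makes $\K(\M,y)$ a
pivotal $\B$-module for every pivotal $\A$-module $y$, and that the resulting
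2-functor
\[
  \Psi=\K(\M,-)\colon\ \Modp(\A)\longrightarrow\Modp(\B)
\]
is pivotal. By Theorem \ref{thm:EO} it is an equivalence on Hom-categories.

We claim that $\Psi$ reaches every pivotal $\B$-module $\N$, together with its
pivotal structure. By Theorem \ref{thm:EO} we may assume that $\N=\K(\M,y)$ for
an exact $\A$-module $y$. Consider the family $(\M,\A,y)$. The restrictions of
$P$ to $\K(\M,\M)$ and $\K(\M,\A)$ and the pivotal structure of $\N$ are pivotal
data at $\M$. Let $Q$ be their extension. By uniqueness at $\M$, we have $Q=P$
on the subfamily $(\M,\A)$. In particular $Q$ restricts to $p$ on $\K(\A,\A)$,
so its restriction $\tilde q$ to $\K(\A,y)\simeq y$ makes $y$ a pivotal module
over $(\A,p)$. By uniqueness at $\A$, we now have $Q=P$ on the whole family
$(\M,\A,(y,\tilde q))$. Hence $\Psi(y,\tilde q)=\N$ as pivotal modules, and
$\Psi$ is a pivotal biequivalence.

Note that $\Psi$ identifies $\A=\K(\A,\A)$, as a pivotal category, with
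$\overline{\B^*_{\Psi(\A)}}$. So pivotal Morita equivalence is a symmetric
relation, and for the converse it suffices to consider a pivotal biequivalence
$\Phi\colon\Modp(\B)\to\Modp(\A)$. The endomorphism category of the regular
module $\B$ is $\B$ with its given pivotal structure. Therefore $\Phi$ restricts
to a pivotal tensor equivalence $\B\simeq\dual$ with $\M=\Phi(\B)$.
\end{proof}

\subsection{Drinfeld centers}

We write half-braidings as $\sigma_a\colon z\otimes a\to a\otimes z$. The
opposite convention reverses the braidings of all centers at once and does not
affect our statements. The center $\Z(\C)$ of a pivotal monoidal category $\C$
is pivotal, with duals and pivotal structure inherited from $\C$
\cite[Sect.\,5.2]{TV}.

Let $\M$ be an indecomposable pivotal $\A$-module and put $\B=\K(\M,\M)$. For
the family $(y_0,y_1)=(\A,\M)$, consider the category
\[
  \C=\bigoplus_{i,j\in\{0,1\}}\K_{ij},
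\]
with matrix multiplication as tensor product. It is pivotal by Theorem
\ref{thm:context}. An object of $\Z(\C)$ commutes with both summands of the unit
and is therefore diagonal. It thus consists of objects $z_i\in\K_{ii}$ and
natural isomorphisms $\sigma_f\colon z_if\to fz_j$ that obey \eqref{eq:mult}
with $U=\id$.

\begin{thm}\label{thm:center}
The restriction functors $\Z(\A)\leftarrow\Z(\C)\to\Z(\B)$ are pivotal braided
equivalences. In particular, pivotal Morita equivalent tensor categories have
Drinfeld centers that are equivalent as pivotal braided tensor categories.
\end{thm}

\begin{proof}
On diagonal objects the tensor product, the braiding, the duals and the pivotal
structure are all given componentwise. So both functors are braided and pivotal.
We show that restriction to $\K_{00}$ is an equivalence. The argument uses only
that $y_0$ is indecomposable, so it applies to $\K_{11}$ as well.

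Let $(z_0,\sigma)\in\Z(\K_{00})$. With the constraint $\sigma_a\,m$, the
assignment $m\mapsto z_0m$ is a module endofunctor of $\K_{01}$. By Theorem
\ref{thm:EO} it is isomorphic to $-z_1$ for some $z_1\in\K_{11}$. This means
that there are natural isomorphisms $\sigma_m\colon z_0m\to mz_1$ with
$\sigma_{am}=(a\sigma_m)\circ(\sigma_a\,m)$. Lemma \ref{lem:ext} extends these
data to an object of $\Z(\C)$. Thus restriction is essentially surjective.

Next let $(z,\sigma)$ and $(z',\sigma')$ be objects of $\Z(\C)$ and let
$\alpha_0\colon z_0\to z_0'$ be a morphism in $\Z(\K_{00})$. An extension
$(\alpha_0,\alpha_1)$ to $\Z(\C)$ has to satisfy
\[
  m\alpha_j=\sigma'_m\circ(\alpha_0\,m)\circ\sigma_m^{-1}
  \qquad\text{for }m\in\K_{0j}.
\]
For $j=0$ this holds by assumption. For $j=1$ the right hand side is a composite
of module natural transformations, so by (E) there is exactly one solution
$\alpha_1$. It remains to see that
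$(f\alpha_j)\circ\sigma_f=\sigma'_f\circ(\alpha_i\,f)$ for $f\in\K_{ij}$.
Multiply from the left by $m\in\K_{0i}$ and precompose with $\sigma_m\,f$. By
\eqref{eq:mult}, both sides turn into $\sigma'_{mf}\circ(\alpha_0\,mf)$, so by
(E) they are equal. Thus restriction is fully faithful.
\end{proof}

\subsection{Sphericality}

\begin{cor}\label{cor:spherical}
If one of two pivotal Morita equivalent tensor categories is unimodular and
spherical, then so is the other.
\end{cor}

\begin{proof}
Let $\A$, $\B$ and $\C$ be as above. The isomorphisms
$P_{Tf}\circ P_f\colon f\to T^2f$ are natural and multiplicative. Together with
\eqref{eq:Rmult} this shows that
\[
  \delta_f:=\big((P_{Tf}\circ P_f)^{-1}\,\D_{y_j}\big)\circ R_f\colon\
  \D_{y_i}\,f\longrightarrow f\,\D_{y_j},\qquad f\in\K_{ij},
\]
is a half-braiding. It defines an object
$\mathbf D=(\D_{y_0}\oplus\D_{y_1},\delta)$ of $\Z(\C)$. Condition
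\eqref{eq:sph} for $\K_{ii}$ says precisely that $u$ is an isomorphism in
$\Z(\K_{ii})$ from the unit to the restriction of $\mathbf D$. By Theorem
\ref{thm:center}, sphericality of $\A$ and sphericality of $\B$ are therefore
both equivalent to $\mathbf D\cong\one$ in $\Z(\C)$.
\end{proof}

\end{document}
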